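\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}

\title{Beyond Positivity at 1-Loop: Strict Bounds on the Photon EFT and the Role of the Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Desai and Ghosh found that two combinations $G_\pm$ of dimension-12 coefficients in the photon EFT, renormalized at the cutoff $\Lambda$, stay positive at 1-loop. We show that they cannot approach zero. In terms of the dimension-8 couplings $g_\pm$, we prove $G_\pm(\Lambda)\ge g_\pm^2/250$, up to explicit corrections. At weak coupling we prove a stronger bound, which behaves as $g_\pm^2\log(1/g_\pm\Lambda^4)/320\pi^2$ and so exceeds both the scheme dependence and the EFT truncation error. We then show that the assumption of a cutoff cannot be dropped. We construct maximally analytic, crossing symmetric amplitudes that obey non-linear unitarity at every spin and energy, have the correct 1-loop logarithms, and have arbitrarily negative dimension-12 coefficient. The cutoff-independent lower bound reported by the numerical S-matrix bootstrap therefore does not follow from these axioms.
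\end{abstract}

\section{Introduction}

The Wilson coefficients of an Effective Field Theory (EFT) are constrained if it has a causal and unitary UV completion \cite{Adams}. For photons, such constraints were worked out at tree level in \cite{HMRV}. Photon loops first contribute at the order of the dimension-12 operators, where the two crossing symmetric forward amplitudes read
\begin{equation}\label{fwd}
\A^\pm(s)=g_\pm s^2+s^4\Big[G_\pm(\mu)-\beta_\pm\Big(\log\frac{s}{\mu^2}-\frac{i\pi}{2}\Big)\Big]+\dots,\qquad \beta_\pm>0 .
\end{equation}

Two results are known about $G_\pm$ beyond tree level. H\"aring et al.\ \cite{BPS} observed that the arc method of \cite{Arcs} gives a bound that degenerates as the arc shrinks. They turned to a numerical primal bootstrap and reported a cutoff-independent lower bound on $g_4=\frac12(G_++G_-)$, renormalized at the scale set by the dimension-8 coupling. A primal computation constructs allowed amplitudes, so it does not prove that the others are excluded. Desai and Ghosh \cite{DG} instead evaluated the dispersive integral with the 1-loop cross-section up to $s=\Lambda^2$, and obtained
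\begin{equation}\label{DGbound}
G_\pm(\Lambda)>0 .
\end{equation}

Eq.~(\ref{DGbound}) leaves no margin for error. A change of scheme shifts $G_\pm$ by an amount of order $\beta_\pm$, and so can the higher order terms in the cross-section. In this paper we supply the margin, and we determine whether $\Lambda$ can be eliminated. Our assumptions are:
\begin{itemize}
\item[\textbf{(i)}] At fixed $t\in[-\Lambda^2/10,0]$, the amplitudes are analytic in the upper half $s$ plane, continuous up to the real axis, and $o(s^2)$ at infinity. They are parity invariant and crossing symmetric.
\item[\textbf{(ii)}] The partial waves obey non-linear unitarity.
\item[\textbf{(iii)}] As $s\to0$, the amplitudes have the asymptotic expansion of the photon EFT.
\item[\textbf{(iv)}] Below $\Lambda$, the absorptive parts agree with their 1-loop values to a relative accuracy $\delta$, in the sense of Eqs.~(\ref{E1}) and (\ref{E2}). A 1-loop calculation has $\delta=0$, but we do not require $\delta$ to be small.
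\end{itemize}
Compared with \cite{DG}, we thus also use small non-zero $t$ and the full unitarity inequality. We obtain three results.
\begin{itemize}
\item[1.] $G_\pm(\Lambda)\ge g_\pm^2/250$, up to explicit corrections (Theorem \ref{T1}).
\item[2.] $G_\pm(\Lambda)/g_\pm^2$ must diverge at least logarithmically at weak coupling, for any fixed $\delta$ (Theorem \ref{T2}).
\item[3.] Without (iv), $G_\pm$ and $g_4$ are unbounded below, even if (i) is strengthened to maximal analyticity (Theorem \ref{T3}).
\end{itemize}

Several of our tools come from earlier work. Null constraints from crossing were introduced in \cite{TWZ,CHVD} and derived for photons at tree level in \cite{HMRV}. They were combined with the upper bound on partial waves in \cite{CHVD,Deproj,Bridge}, and the optimization in Sec.~\ref{simple} is of that type. Their loop corrections were studied for scalars in \cite{IRside,Running}, and smearing in $t$ was used in \cite{Sharp}. Real parts were included in dispersive bounds in \cite{Riembau,Real}; the massless model of \cite{Real} neglects light loops. To our knowledge, the three results above are new.

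Sec.~\ref{not} fixes the notation. Sec.~\ref{with} proves the two lower bounds, and Sec.~\ref{without} gives the construction behind the third result. The technical lemmas are proved in the appendices.

\section{Notations and Conventions}\label{not}

We follow \cite{BPS}. The amplitudes for $++\to++$, $++\to--$ and $+-\to+-$ are
\[
\Phi_1=s^2F(s|t,u),\qquad \Phi_2,\qquad \Phi_3=u^2F(u|t,s),
\]
where $F$ is symmetric in its last two arguments and $\Phi_2$ is fully symmetric. With $\mathcal L_s=\log(-s\sqrt{g_2})$ and $g_2>0$, assumption (iii) is (Eqs.~(1.6)--(1.8) of \cite{BPS})
\begin{align}
F&=g_2+g_3s+g_4s^2+g_4'tu-(b_0s^2-b'tu)\mathcal L_s-b(t^2\mathcal L_t+u^2\mathcal L_u)+\dots,\label{low}\\
\Phi_2&=f_2(s^2+t^2+u^2)+f_3stu+f_4(s^2+t^2+u^2)^2\nonumber\\
&\qquad-\frac{5f_2g_2}{48\pi^2}(s^4\mathcal L_s+t^4\mathcal L_t+u^4\mathcal L_u)+\dots,\nonumber
\end{align}
where the dots are of the next order in $s$, up to logarithms, and
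\[
b_0=\frac{5g_2^2+14f_2^2}{160\pi^2},\qquad b=\frac{g_2^2}{80\pi^2},\qquad b'=\frac{f_2^2}{240\pi^2}.
\]
The forward amplitudes are $\A^\pm=\frac12(\Phi_1\pm\Phi_2+\Phi_3)|_{t=0}$. They take the form (\ref{fwd}) with $g_\pm=g_2\pm f_2$ and
\begin{equation}\label{run}
\beta_\pm=\frac{21g_2^2\pm50g_2f_2+42f_2^2}{480\pi^2},\qquad
G_\pm(\mu)=g_4\pm2f_4-\beta_\pm\log(\mu^2\sqrt{g_2}).
\end{equation}
In the operator basis and scheme of \cite{DG},
\begin{equation}\label{dict}
g_-=\frac{4c_2}{\Lambda^4},\quad g_+=\frac{8(2c_1+c_2)}{\Lambda^4},\quad
G_-=\frac{c_7-c_6}{2\Lambda^8},\quad G_+=\frac{c_7-2c_6}{2\Lambda^8}.
\end{equation}

\subsubsection*{Partial waves}
Let $x=-t/s$ and $J^2=\ell(\ell+1)$. We expand
\[
\Phi_1\pm\Phi_2=32\pi\sum_{\ell\ \rm even}(2\ell+1)a^\pm_\ell P_\ell(1-2x),\qquad
\Phi_3=16\pi\sum_{\ell\ge2}(2\ell+1)h_\ell\,d^\ell_{22},
\]
where $d^\ell_{22}=(1-x)^2p_\ell(x)$ and $p_\ell(x)=P^{(0,4)}_{\ell-2}(1-2x)$ is a Jacobi polynomial. For each of these waves $\varphi$, the number $1+2i\varphi$ is a diagonal S-matrix element. Hence (ii) gives
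\begin{equation}\label{unit}
|\varphi|^2\le\im\varphi\le1 .
\end{equation}

We now fix the sign $\pm$ and drop it from $\A,g,G,\beta$. The label $i$ runs over the waves $a_\ell^\pm$ of that sign, with weight $m_i=2(2\ell+1)$, and over the $h_\ell$, with weight $m_i=2\ell+1$. Then $\A=8\pi\sum_im_i\varphi_i$. We define
\[
\langle X\rangle=16\int_{\Lambda^2}^\infty\frac{ds}{s}\sum_im_i\,\im\varphi_i(s)\,X_i(s).
\]
A primed bracket $\langle X\rangle'$ also includes the waves $a^\mp_\ell$, with the same weights. Finally, $y_+=\max(y,0)$.

\section{EFT of photons with a cutoff}\label{with}

\subsection{Sum Rules}

\subsubsection*{Forward limit}
The forward dispersion relation is
\begin{equation}\label{disp}
\phi(s)\equiv\frac{\A(s)}{s^2}=\int_0^\infty\frac{d\nu(y)}{1-s^2/y^2},\qquad d\nu=\frac2\pi\,\frac{\im\A(y)}{y^3}\,dy\ge0 .
\end{equation}
In particular $g=\int d\nu>0$. Put $\hat g=\langle s^{-2}\rangle$ and $\hat G=\langle s^{-4}\rangle$. Integrating $\A/s^5$ along an arc of radius $s_0\to0$ gives
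\[
G(\Lambda)-\beta\log\frac{s_0}{\Lambda^2}=\int_{s_0}^\infty\frac{d\nu}{y^2}+o(1),
\]
and therefore
\begin{equation}\label{Gsum}
G(\Lambda)=\hat G+\int_0^{\Lambda^2}\frac{ds}{s}\Big(\frac{2\im\A}{\pi s^4}-\beta\Big).
\end{equation}
At 1-loop the last integral vanishes, which gives (\ref{DGbound}). In general it has no definite sign, because the optical theorem fixes only the sign of the leading term of $\im\A$. For example, at $f_2=f_3=0$ the next term is $g_2g_3s^5/48\pi$. The first half of assumption (iv) controls it:
\begin{equation}\label{E1}
\Big|\frac{2\im\A(s)}{\pi s^4}-\beta\Big|\le\delta\beta\,\frac{s}{\Lambda^2}\qquad(0<s\le\Lambda^2).
\end{equation}
With $\Delta\equiv(1+\delta)\beta\Lambda^4$, it implies
\begin{equation}\label{hats}
G(\Lambda)\ge\hat G-\delta\beta,\qquad g-\Delta/2\le\hat g\le g .
\end{equation}

\subsubsection*{Crossing}
By (i), $F$ obeys an unsubtracted dispersion relation at fixed $t$,
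\[
F(s|t,u)=\int_0^\infty dy\Big[\frac{D_1(y,t)}{y-s}+\frac{D_3(y,t)}{y-u}\Big].
\]
For $y>-t$, and with $x=-t/y$, the absorptive parts are
\[
D_1=\frac{16}{y^2}\sum(2\ell+1)\im(a^+_\ell+a^-_\ell)P_\ell(1-2x),\qquad
D_3=\frac{16}{y^2}\sum(2\ell+1)\im h_\ell\;p_\ell(x).
\]
We insert this in the crossing relation $F(q|-q,0)=F(q|0,-q)$, for $0<q\le\Lambda^2/10$, and split the integral at $\Lambda^2$. The result is
\begin{equation}\label{null}
\Big\langle\frac{k(q/s)}{s^2}\Big\rangle'=-I(q),
\end{equation}
where the kernels $k_i$ are listed below and
\[
I(q)=\int_0^{\Lambda^2}dy\Big[\frac{D_1(y,-q)-D_1(y,0)}{y-q}+\frac{D_3(y,-q)}{y}-\frac{D_3(y,0)}{y+q}\Big].
\]
The first numerator vanishes at $y=q$ by $t$-$u$ symmetry.

The function $I$ involves only absorptive parts below the cutoff, so no tree level term contributes to it. At 1-loop, Eq.~(\ref{low}) gives $D_1=b_0y^2+b't(y+t)$ and $D_3=by^2$, and hence
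\[
I(q)=(b-b')\Lambda^2q-bq^2\log(1+\Lambda^2/q).
\]
The second half of assumption (iv) is that $I(q)=I_1q-I_2(q)q^2$ for $0<q\le\Lambda^2/10$, with
\begin{equation}\label{E2}
I_1\le(1+\delta)b\Lambda^2,\qquad |I_2(q)|\le(1+\delta)\,b\log(1+\Lambda^2/q).
\end{equation}

We write $k_i(x)=-n_ix+x^2r_i(x)$, and introduce constants $N_i$ and $\alpha_i$:
\[
\renewcommand{\arraystretch}{1.9}
\begin{array}{c|c|c|c|c}
&k_i(x)&n_i&N_i&\alpha_i\\ \hline
a^\pm_\ell&\dfrac{P_\ell(1-2x)-1}{2(1-x)}&J^2/2&J^2(J^2-6)/8&0\\
h_\ell&p_\ell(x)-\dfrac1{1+x}&J^2-7&(J^2-6)(J^2-12)/4&1
\end{array}
\]

\begin{lemma}[Appendix \ref{appA}]\label{L1}
For $0<x\le1/10$ and all spins,
\[
-1\le-k_i(x)/x\le J^2,\qquad r_i(x)\ge N_i\,(1-J^2x/9)_+-\alpha_i .
\]
\end{lemma}

Divide (\ref{null}) by $-q$ and let $q\to0$. Since $\langle s^{-3}\rangle'$ is finite, Fatou's lemma shows that $\langle J^2/s^3\rangle'$ is finite. Dominated convergence then gives $\langle n/s^3\rangle'=I_1$. Subtracting this from (\ref{null}) leaves $\langle r(q/s)/s^4\rangle'=I_2(q)$. The waves $a^\mp_\ell$ contribute non-negatively to both equations, so
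\begin{equation}\label{nulls}
\Big\langle\frac n{s^3}\Big\rangle\le I_1,\qquad\Big\langle\frac{r(q/s)}{s^4}\Big\rangle\le I_2(q).
\end{equation}
The first constraint is IR finite. It is available because of the helicity factor $s^2$ in $\Phi_1$. The second contains the 1-loop $\log t$, so we keep $q$ finite there.

\subsection{Simpler Bound}\label{simple}

We first use only $0\le\im\varphi\le1$ and the first constraint in (\ref{nulls}).

\begin{theorem}\label{T1}
Under assumptions (i)--(iv),
\begin{equation}\label{floor}
G_\pm(\Lambda)\ge\frac{g_\pm^2}{250}-\delta\beta_\pm-(1+\delta)\Big[\frac{b\sqrt{g_\pm}\,\Lambda^2}{22}+\frac{\beta_\pm g_\pm\Lambda^4}{250}\Big].
\end{equation}
\end{theorem}

\begin{proof}
Let $M>0$ have the dimension of $s$, and set $y=M/s$. By (\ref{nulls}),
\[
\hat G+\frac{I_1}{2M}-\frac{\hat g}{M^2}\ge\frac1{M^4}\big\langle y^2\,(y^2+\tfrac12ny-1)\big\rangle .
\]
The kernel is negative only for $y<y_i$, where $y_i$ is the positive root of $y^2+\frac12n_iy=1$. We bound $\im\varphi_i$ by $1$ there and by $0$ elsewhere. Integrating over $y$, the right hand side is at least
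\[
-\frac{4\Sigma}{3M^4},\qquad \Sigma=\sum_im_i(2y_i^2+y_i^4).
\]
For $a_0,a_2,h_2,h_3$ the roots are $1$, $\frac12$, $\frac{\sqrt{17}+1}4$, $\frac{\sqrt{41}-5}4$. These waves contribute at most $6$, $5.625$, $29.859$ and $1.829$ to $\Sigma$.

For $\ell\ge4$ we have $y_i<1$, and $\frac14n_i^2(2y_i^2+y_i^4)=(2+y_i^2)(1-y_i^2)^2\le2$. The two tails are therefore bounded by
\begin{gather*}
64\sum_{\ell=4,6,\dots}\Big[\frac1{\ell^2}-\frac1{(\ell+1)^2}\Big]=64\Big(\frac{31}{36}-\frac{\pi^2}{12}\Big)<2.474,\\
8\sum_{\ell\ge4}\frac{2\ell+1}{(J^2-7)^2}\le8\sum_{\ell\ge4}\Big[\frac1{\ell^2-7}-\frac1{(\ell+1)^2-7}\Big]=\frac89 .
\end{gather*}
Thus $\Sigma<46.7$, and
\[
\hat G\ge\frac{\hat g}{M^2}-\frac{I_1}{2M}-\frac{62.5}{M^4}.
\]
Choosing $M^2=125/g$ and using (\ref{hats}) and (\ref{E2}) gives (\ref{floor}).
\end{proof}

In the 1-loop setting of \cite{DG} we have $\delta=0$. By (\ref{dict}), the bounds $c_7-c_6>0$ and $c_7-2c_6>0$ at $\mu=\Lambda$ improve to
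\begin{equation}\label{cbounds}
c_7-c_6\ge0.128\,c_2^2-O(c^{5/2}),\qquad c_7-2c_6\ge0.512\,(2c_1+c_2)^2-O(c^{5/2}),
\end{equation}
where $c=|c_1|+|c_2|$. The corrections are numerically small. At $f_2=\delta=0$, Eq.~(\ref{floor}) implies
\[
G(\Lambda)\ge\frac{g^2}{250}\big(1-0.015\sqrt{g\Lambda^4}-0.0045\,g\Lambda^4\big).
\]
This is still positive at $g\Lambda^4=32\pi$, where the tree level S-wave reaches 1.

\subsection{Full Unitarity}\label{full}

If $\hat G$ is small, the real part of $\A$ stays close to $gs^2$ far above the cutoff. Crossing prevents it from being spread over many partial waves. Unitarity then forces a cross-section of 1-loop size over a long range of energies, which contributes a logarithm to $\hat G$.

\begin{theorem}\label{T2}
Assume (i)--(iv) and $g_\pm\Lambda^4\le10$. Define $L\ge1$ by $Le^{2L}=78/(g_\pm\Lambda^4)$. Then
\begin{equation}\label{logbound}
G_\pm(\Lambda)\ge\frac{(g_\pm-1.1\Delta)_+^2}{160\pi^2}\,L-1.1(1+\delta)b-\delta\beta_\pm .
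\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: only a few waves matter.} Set $q=\Lambda^2\zeta^2/10$ in the second constraint of (\ref{nulls}) and average over $\zeta\in(0,1)$. We use Lemma \ref{L1} with $q/s\le\zeta^2/10$, together with
\[
\int_0^1(1-Y\zeta^2)_+\,d\zeta\ge\frac1{1+\frac32\sqrt Y},\qquad\int_0^1\log\Big(1+\frac{10}{\zeta^2}\Big)d\zeta\le\log11+2<4.4 .
\]
(The first integral equals $1-Y/3$ for $Y\le1$ and $2/(3\sqrt Y)$ for $Y\ge1$.) Adding a quarter of the averaged constraint to $\hat G=\langle s^{-4}\rangle$ gives
\begin{equation}\label{vsum}
\hat G+1.1(1+\delta)b\ge\Big\langle\frac{v}{s^4}\Big\rangle,\qquad v_i=1-\frac{\alpha_i}4+\frac{N_i}{4(1+J/\sqrt{40})}>0 .
\end{equation}

We need a bound on $\sum m_i/v_i$. The waves $a_0,a_2$ contribute $12$, and $h_2,h_3$ contribute $16$. For $j\ge4$ the sums $\sum_{\ell\ge j}m_i/N_i$ telescope. They equal $8/[(j-2)(j+1)]$ for the $a$ waves ($j$ even) and $4/(j^2-9)$ for the $h$ waves. Using $J\le\ell+\frac12$ and summing by parts,
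\[
\sum_{\ell\ge4}\frac{m_i}{N_i}=\frac{48}{35},\qquad\sum_{\ell\ge4}\frac{m_iJ}{N_i}\le\frac92\cdot\frac{48}{35}+2+1.07<9.3 .
\]
Hence $\sum m_i/v_i\le28+4(48/35+9.3/\sqrt{40})<40$. By Cauchy--Schwarz and (\ref{unit}),
\[
|\A|^2\le64\pi^2\cdot40\sum_im_iv_i\im\varphi_i .
\]
With $\|\phi\|^2\equiv\int_{\Lambda^2}^\infty|\phi|^2\,ds/s$, Eq.~(\ref{vsum}) becomes
\begin{equation}\label{step1}
\hat G+1.1(1+\delta)b\ge\frac{\|\phi\|^2}{160\pi^2}.
\end{equation}

\emph{Step 2: the forward amplitude cannot fall early.} Split (\ref{disp}) at $y=\Lambda^2$ as $\phi=\phi_<+\phi_>$. By (\ref{E1}), $|\phi_<|\le\frac\Delta2|\log(1-\Lambda^4/s^2)|$ for $s>\Lambda^2$. Since $\int_0^1\log^2(1-z)\,dz/z<2.41$, this gives $\|\phi_<\|\le0.55\Delta$.

For $\phi_>$, set $p^2=s^2-\Lambda^4$ and $\psi(p)=p\,\phi_>/(p+i\Lambda^2)$. The function $\psi$ is analytic for $\im p>0$. It is also bounded there, because $\phi$ is bounded and $\phi_>$ has at most a logarithmic singularity at $p=0$. As $|\psi|$ is even on the real axis, the Poisson formula gives
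\[
|\psi(i\kappa)|^2\le\frac2\pi\int_0^\infty\frac{\kappa\,|\psi(p)|^2}{p^2+\kappa^2}\,dp .
\]
Integrating with $d\kappa/\kappa$,
\[
\int_0^\infty|\psi(i\kappa)|^2\frac{d\kappa}\kappa\le\int_0^\infty|\psi(p)|^2\frac{dp}p=\|\phi_>\|^2 .
\]
At $p=i\kappa$, Jensen's inequality gives
\[
\phi_>\ge\int_{\Lambda^2}^\infty\frac{d\nu}{1+\kappa^2/y^2}\ge\frac{\hat g}{1+\kappa^2\hat G/\hat g}.
\]
So $|\psi(i\kappa)|^2\ge\hat g^2X_1X_2$, with $X_1=\kappa^2/(\kappa+\Lambda^2)^2$ and $X_2=(1+\kappa^2\hat G/\hat g)^{-2}$. Both lie in $[0,1]$, so $X_1X_2\ge X_1+X_2-1$. The last expression integrates in closed form, and
\begin{equation}\label{step2}
\|\phi_>\|^2\ge\frac{\hat g^2}2\Big(\log\frac{\hat g}{\hat G\Lambda^4}-3\Big).
\end{equation}
(If $\hat g=0$, then $g\le\Delta/2$ and (\ref{logbound}) already follows from (\ref{hats}).)

\emph{Step 3: solving for $\hat G$.} If $\hat G\ge\hat g^2L/160\pi^2$, then (\ref{logbound}) follows from (\ref{hats}). Otherwise, (\ref{step2}) together with $\hat g\le g$ and $160\pi^2e^{-3}>78$ gives $\|\phi_>\|^2\ge\hat g^2L$. Since $L\ge1$,
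\[
\|\phi\|\ge\hat g\sqrt L-0.55\Delta\ge(g-1.1\Delta)\sqrt L .
\]
Eqs.~(\ref{step1}) and (\ref{hats}) now give (\ref{logbound}).
\end{proof}

Consider the weak coupling limit $g_2\Lambda^4\to0$, at fixed $\delta$ and fixed $g_\pm/g_2>0$. Eq.~(\ref{logbound}) becomes
\begin{equation}\label{asym}
G_\pm(\Lambda)\ge\big(1-o(1)\big)\frac{g_\pm^2}{320\pi^2}\log\frac1{g_\pm\Lambda^4}.
\end{equation}
The truncation error $\delta$ has dropped out. So would any shift of $G_\pm$ by $O(g_2^2)$, which makes (\ref{asym}) scheme independent. No faster growth is possible, since for a fixed amplitude $G_\pm(\Lambda)$ itself grows only logarithmically as $\Lambda\to0$, by (\ref{run}).

\section{EFT of photons without a cutoff}\label{without}

At $f_2=0$, the coefficient in (\ref{asym}) is one seventh of the one in the running (\ref{run}). One might hope for a bound with the full coefficient and a universal additive constant. By (\ref{run}), $\Lambda$ would cancel from it, leaving a lower bound on $(g_4\pm2f_4)/g_2^2$ of the kind reported in \cite{BPS}. We now show that the axioms imply no such bound.

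\begin{theorem}\label{T3}
For every $\mathcal N>0$ there is a function $F(s|t,u)$ with the following properties. Here $\Phi_2$ and the $++\to+-$ amplitude are set to zero.
\begin{itemize}
\item[(a)] $F$ is $t$-$u$ symmetric and real analytic. It is holomorphic on $\{s+t+u=0;\ s,t,u\notin[0,\infty)\}$ and continuous up to the cuts. The amplitude $s^2F$ is bounded on this whole domain.
\item[(b)] $|\varphi_\ell(s)|^2\le\im\varphi_\ell(s)$ for every partial wave and every $s>0$.
\item[(c)] $F$ has the expansion (\ref{low}) with $g_2>0$, $f_2=0$ and remainder $O(s^3\log s)$.
\item[(d)] $g_4<-\mathcal N g_2^2$.
\end{itemize}
\end{theorem}

With the helicity violating amplitudes set to zero, (b) is the complete set of unitarity conditions of \cite{BPS}.

The idea is as follows. By (\ref{Gsum}), $g_4$ is lowered if the cross-section lies below its 1-loop value over many decades of energy. We reduce the real part of the S-wave by a fraction $\theta$ for $\epsilon\lesssim s\lesssim1$, by changing the amplitude only away from the forward and backward directions. Unitarity then allows the S-wave cross-section to drop at order $\theta$, while the higher waves cost only order $\theta^2$. For massless particles, analyticity does not obstruct this change.

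\subsection{The Amplitude}

Write $\St[\sigma](z)=\int_0^\infty\sigma(y)\,dy/(y-z)$. We use the following ingredients.
\begin{itemize}
\item $T=\St[\sigma_0y^3(1+y)^{-9/2}]$, with the constant $\sigma_0$ fixed by $T(0)=1$.
\item $V=(1-\gamma)T+\gamma\,\St[y^2e^{-y}]$, with $0\le\gamma\le\frac12$. Again $V(0)=1$.
\item A form factor $\chi=\St[\varrho]$, with $\varrho$ real, smooth and supported in $(1,2)$. By prescribing finitely many moments of $\varrho$, we arrange $\chi=1+O(z^{20})$ at zero and $\chi=O(z^{-20})$ at infinity.
\item An energy window $w(s)=H(\log s)$, where $H(v)=\pi^{-1/2}\int_{\log\epsilon}^0e^{-(v-v')^2}dv'$ and $0<\epsilon<1$. It obeys $0<w<1$ and $|sw'|<1$.
\item $U(z)=z^2\,\St[e^{-y}(3-5\theta w(y))](z)/160\pi^2$.
\item A smooth real function $B(x)=B(1-x)$ that vanishes near $x=0,\frac12,1$ and has $\int_0^1B\,dx=1$.
\end{itemize}
The parameters are a large number $K$, a small $\theta\le\frac12$ with $K\theta^2\le1$, a small $g$, and $\epsilon$. They will be chosen in this order. From here on, $c$ and $C$ denote positive constants independent of these parameters and of $s$ and $\ell$.

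We set $F=F_1+F_2+F_3+F_4$, where
\begin{align}
F_1&=g_0\,V(s)V(t)V(u),\nonumber\\
F_2&=K\theta^2g^2\int_\epsilon^1d\lambda\,\lambda\;T(s/\lambda)\,T(t/\lambda)\,T(u/\lambda),\label{Fs}\\
F_3&=g^2\,U(s)\chi(t)\chi(u),\nonumber
\end{align}
with $g_0=g-F_2(0)=g+O(g^2)$ and $\gamma=g^2/(80\pi^2g_0)$. The triple products are smeared versions of the $stu$-pole amplitude of \cite{CHVD}. These three terms satisfy (a). For boundedness, note that $|T|,|V|\le C/(1+|z|)$ and that one of $|t|,|u|$ is at least $|s|/2$.

The term $F_4$ imitates the following real function, defined only for physical kinematics:
\begin{equation}\label{tau}
\tau=-\theta g\,w(s)B(x)\ \text{ in the $++$ channel},\qquad\tau=0\ \text{ in the $+-$ channel}.
\end{equation}
Here the value in the $++$ channel means $F(s|t,u)$, and the value in the $+-$ channel means $F(u|t,s)$, at $s>0$ and $0\le x\le1$. We measure errors against
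\[
\omega_\ell(s)=(\ell+1)^{-8}\,s^8(1+s)^{-10}.
\]

\begin{lemma}[Appendix \ref{appC}]\label{L2}
For fixed parameters and any $\eta>0$, there is an $F_4$ obeying (a) that vanishes faster than any power as $|s|+|t|\to0$, and whose partial waves differ from those of $\tau$ by at most $\eta\,\omega_\ell(s)$.
\end{lemma}

\subsection{Low Energy Expansion}

By construction, $g_2=g$. As $z\to0$, $\St[y^2e^{-y}]$ contains $-z^2\log(-z)$ and $\St[e^{-y}]$ contains $-\log(-z)$. The first logarithm in $T$ is of order $z^3$, and $w$ vanishes to all orders at zero. Hence $t^2\mathcal L_t$ and $u^2\mathcal L_u$ have coefficient $-g_0\gamma=-b$, while $s^2\mathcal L_s$ has coefficient $-b-3g^2/160\pi^2=-b_0$. This proves (c).

Let $z_4$ be the coefficient of $s^2$ in $T(s)T(-s)$. Then $F_2$ contributes $K\theta^2g^2z_4\log(1/\epsilon)$ to $g_4$. The $\theta$-dependent part of $F_3$ contributes
\[
-\frac{\theta g^2}{32\pi^2}\int_0^\infty e^{-y}w(y)\frac{dy}y=-\frac{\theta g^2}{32\pi^2}\Big(\log\frac1\epsilon+O(1)\Big).
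\]
All other contributions stay bounded as $\epsilon\to0$, so
\begin{equation}\label{g4}
g_4=-\theta g^2\Big(\frac1{32\pi^2}-K\theta z_4\Big)\log\frac1\epsilon+O(1).
\end{equation}
Given $K$, we choose $\theta$ so that the bracket is positive. Then (d) holds for small $\epsilon$. It remains to prove (b), with $K$ and $g$ independent of $\epsilon$.

\subsection{Unitarity}

We call the waves $a_0$ and $h_2$ at $s<1$ \emph{critical}, since they saturate unitarity as $s\to0$. All other waves and energies are \emph{non-critical}. Let $\varphi^{(j)}$ and $\varphi^\tau$ be the partial waves of $F_j$ and $\tau$.

\begin{lemma}[Appendix \ref{appB}]\label{L3}
Uniformly in $0\le\gamma\le\frac12$, all partial waves of $V(s)V(t)V(u)$ obey
\[
\im\varphi_\ell\ge c\,(1+\gamma/s)\,\omega_\ell(s).
\]
The non-critical ones also obey $|\varphi_\ell|^2\le C\im\varphi_\ell$.
\end{lemma}

\begin{lemma}[Appendix \ref{appB}]\label{L4}
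The non-critical waves of $F_3$ obey
\[
|\im\varphi^{(3)}_\ell|\le Cg^2\omega_\ell(s),\qquad|\varphi^{(3)}_\ell|^2\le Cg^4(1+1/s)\,\omega_\ell(s).
\]
\end{lemma}

We claim that $\varphi=\varphi^{(1)}+\varphi^{(2)}+\varphi^{(3)}+\varphi^\tau$ satisfies unitarity with a margin:
\begin{equation}\label{slack}
\im\varphi_\ell-|\varphi_\ell|^2\ge c\,g\,\omega_\ell(s).
\end{equation}

\subsubsection*{Non-critical waves}
Let $\Pi=\im(\varphi^{(1)}+\varphi^{(2)})$. We have
\[
\varphi^{(2)}_\ell(s)=K\theta^2g^2\int_\epsilon^1d\lambda\,\lambda^3\,\varphi^T_\ell(s/\lambda),
\]
where $\varphi^T$ are the waves of Lemma \ref{L3} at $\gamma=0$. As $s/\lambda\ge s$, these are non-critical too. Lemma \ref{L3}, Cauchy--Schwarz in $\lambda$, and $\gamma\ge cg$ give
\[
|\varphi^{(1)}+\varphi^{(2)}|^2\le Cg\,\Pi,\qquad\Pi\ge c\,g\,(1+g/s)\,\omega_\ell .
\]
By Lemma \ref{L4}, both $|\im\varphi^{(3)}|$ and $|\varphi^{(3)}|^2$ are then at most $Cg\,\Pi$.

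The waves $\varphi^\tau$ are real. Since $B$ is smooth and $w<1$,
\[
|\varphi^\tau_\ell|^2\le C\theta^2g^2s^4w(s)(\ell+1)^{-8}.
\]
On the other hand $z^4(1+z)^{-10}\ge c\,e^{-\log^2z}$ for all $z>0$, so Lemma \ref{L3} gives
\[
\im\varphi_\ell^{(2)}\ge cK\theta^2g^2s^4w(s)(\ell+1)^{-8}.
\]
Thus $|\varphi^\tau|^2\le C\Pi/K$. Altogether,
\[
\im\varphi-|\varphi|^2\ge(1-Cg-C/K)\,\Pi .
\]
This proves (\ref{slack}) for large $K$ and small $g$.

\subsubsection*{Critical waves}
For $s<1$ we have $F_1+F_2+F_3=g(1+O(s))$ in both channels, uniformly in $\epsilon$. For $F_2$, this uses that its triple product is $1+O(s/\lambda)$. For $F_3$, it follows from (\ref{Ubounds}). The imaginary parts satisfy
\[
\im F_1\ge\frac{g^2s^2}{80\pi}(1-Cs)+c\,gs^3,\qquad\im F_2\ge0 .
\]
Moreover, $\im F_3=g^2s^2(3-5\theta w+O(s))/160\pi$ in the $++$ channel, and $\im F_3=0$ in the $+-$ channel. We include $\tau$ and project with $a_0=\frac{s^2}{32\pi}\int_0^1F\,dx$ and $h_2=\frac{s^2}{16\pi}\int_0^1(1-x)^4F\,dx$. This gives
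\begin{align*}
\im a_0-|a_0|^2&\ge\Big(\frac{gs^2}{32\pi}\Big)^2\big[(1-\theta w)-(1-\theta w)^2\big]+(cg-Cg^2)s^5,\\
\im h_2-|h_2|^2&\ge(cg-Cg^2)s^5 .
\end{align*}
The square bracket is non-negative, so (\ref{slack}) holds for small $g$.

\subsubsection*{Restoring analyticity}
Finally we replace $\tau$ by $F_4$. Eq.~(\ref{slack}) implies $|\varphi|\le1$, so this changes $\im\varphi-|\varphi|^2$ by at most $4\eta\,\omega_\ell$ when $\eta\le1$. Choosing $4\eta<cg$ proves (b), and completes the proof of Theorem \ref{T3}.\qed

\section{Summary}

We have strengthened the 1-loop bound $G_\pm(\Lambda)>0$ of \cite{DG} in two ways. Eq.~(\ref{floor}) replaces zero by $g_\pm^2/250$, up to explicit corrections. Eq.~(\ref{logbound}) replaces it by a term that grows logarithmically in units of $g_\pm^2$. At sufficiently weak coupling, positivity at the cutoff therefore holds in any fixed scheme and for any fixed size $\delta$ of the higher order corrections. We do not claim that the numerical constants are optimal, and we have not considered the gluon EFT of \cite{DG}.

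We have also shown that an assumption such as (iv) is necessary. After rescaling the unit of mass, the amplitudes of Theorem \ref{T3} make $G_\pm(\mu)$ arbitrarily negative at any fixed $g_2$ and $\mu$. So at $f_2=0$, the lower bound on $g_4/g_2^2$ in \cite{BPS} is not a consequence of maximal analyticity, crossing, the unitarity inequalities and the expansion (\ref{low}). This does not conflict with the minima found there for any finite ansatz. It concerns the interpretation of their extrapolation as a bound on all amplitudes.

We do not claim that these amplitudes come from a quantum field theory. Their inelasticity starts at order $s^5$, earlier than multi-photon production would allow, and we have no uniform control of $F_4$ outside the physical region. Neither feature is restricted by the axioms, but extra input on either might restore a cutoff-independent bound. It would be interesting to know whether the same mechanism affects the massless scalar bootstrap \cite{Scalars}.

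\appendix

\section{Proof of Lemma \ref{L1}}\label{appA}

We use Sonin's argument \cite{Szego}. For $y=P_n^{(\mu,\nu)}(z)$, the Jacobi equation gives
\[
\frac d{dz}\big[n(n+\mu+\nu+1)y^2+(1-z^2)y'^2\big]=2\big[\mu-\nu+(\mu+\nu+1)z\big]y'^2 .
\]
Hence $|y(z)|\le y(1)$ whenever the bracket on the right is non-negative on $[z,1]$.

The $j$-th derivative of $p_\ell$ is proportional to a Jacobi polynomial with $(\mu,\nu)=(j,j+4)$, at $z=1-2x\ge\frac45$. For even $\ell$ we have $P_\ell(1-2x)=P_{\ell/2}^{(0,-1/2)}(1-8X)$ with $X=x(1-x)$. Its $j$-th derivative in $X$ has $(\mu,\nu)=(j,j-\frac12)$, at $z>0$. In both cases, every derivative (including $j=0$) is therefore largest in modulus at the origin.

Both polynomials have a Taylor series $y=1-A_1X+A_2X^2-A_3X^3+\dots$, where we put $X=x$ for $p_\ell$. The hypergeometric series give $A_3=A_2(J^2-20)/9\ge0$ and
\[
(A_1,A_2)=(J^2,\,2N_i)\ \text{ for }P_\ell,\qquad(A_1,A_2)=(J^2-6,\,N_i)\ \text{ for }p_\ell .
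\]
Taylor's theorem now yields
\[
0\le1-y\le A_1X,\qquad Q\equiv\frac{y-1+A_1X}{X^2}\ge(A_2-A_3X)_+ .
\]
The first inequality gives the bounds on $k_i/x$. For the $h$ waves, $r_i=Q-1/(1+x)$, and the claim follows. For the $a$ waves, $r_i=\frac12(1-x)Q$. The claim is immediate for $\ell=0,2$. For $\ell\ge4$ it follows from $X\le x$ and $(1-x)\big(1-(J^2-20)x/9\big)\ge1-J^2x/9$.\qed

\section{Partial wave estimates}\label{appB}

\subsubsection*{Proof of Lemma \ref{L3}}
Let $V=\St[\sigma]$. Partial fractions give
\[
V(t)V(u)=\int_0^\infty dy\,\sigma(y)V(-y-s)\Big[\frac1{y-t}+\frac1{y-u}\Big].
\]
The Legendre moments $W_j=\int_0^1V(t)V(u)P_j(1-2x)\,dx$ thus vanish for odd $j$. For even $j$,
\[
W_j=\frac4s\int_0^\infty dy\,\sigma(y)V(-y-s)\,Q_j(1+2y/s),
\]
where $Q_j(z)=\int_0^\infty(z+\sqrt{z^2-1}\cosh v)^{-j-1}dv>0$. For $y\le\min(s,1)/(j+1)^2$ we have $Q_j\ge c$, $\sigma\ge cy^3$ and $V(-y-s)\ge c/(1+s)$. Keeping only this range,
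\[
W_j\ge c\,(j+1)^{-8}s^3(1+s)^{-5}.
\]

In the $+-$ channel we use $(1-x)^2P_j=\sum_\ell\langle j0;22|\ell2\rangle^2d^\ell_{22}$, whose coefficients are non-negative. For $\ell=j+2$, and for $\ell=j+1\ge3$, they are
\[
\frac{(j+3)(j+4)}{4(2j+1)(2j+3)}\qquad\text{and}\qquad\frac{j+3}{2(2j+1)} .
\]
Both exceed $\frac1{16}$, and every $\ell\ge2$ arises in one of these ways from an even $j$. So in both channels
\[
\varphi_\ell=s^2V(s)\widetilde W_\ell,\qquad\widetilde W_\ell\ge c\,(\ell+1)^{-8}s^3(1+s)^{-5}.
\]
Since $\im V(s)\ge c(\gamma+s)s^2(1+s)^{-9/2}$, the first claim follows.

For the second claim, $|\varphi_\ell|^2/\im\varphi_\ell=s^2|V|^2\widetilde W_\ell/\im V$. For $s\ge1$ we have $\widetilde W_\ell\le C\int_0^1V(t)V(u)\,dx\le Cs^{-2}\log(2+s)$, so the ratio is at most $Cs^{-1/2}\log(2+s)$. For $s<1$ we have $V(t)V(u)=1+O(s)$, and a constant projects only on $a_0$ and $h_2$. The other waves then have $\widetilde W_\ell\le Cs$, and the ratio is again bounded.\qed

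\subsubsection*{Smoothness and decay in spin}
The polynomials $P_\ell(1-2x)$ and $p_\ell(x)$ are eigenfunctions of
\[
\mathcal D_0=-x(1-x)\partial_x^2-(1-2x)\partial_x,\qquad\mathcal D_2=-x(1-x)\partial_x^2-(1-6x)\partial_x,
\]
with eigenvalues $J^2$ and $J^2-6$. These operators are symmetric for the weights $1$ and $(1-x)^4$. We move four powers of them onto $F$ and use $|P_\ell|,|d^\ell_{22}|\le1$:
\begin{equation}\label{ibp}
|a_{\ell\ge2}|\le\frac{Cs^2}{\ell^8}\int_0^1|\mathcal D_0^4F|\,dx,\qquad|h_{\ell\ge3}|\le\frac{Cs^2}{\ell^8}\int_0^1(1-x)^2|\mathcal D_2^4F|\,dx .
\end{equation}
In particular, every wave obeys
\begin{equation}\label{C8}
|\varphi_\ell|\le C(\ell+1)^{-8}s^2\|F\|_{C^8},
\end{equation}
where the norm is taken in $x\in[0,1]$ at fixed $s$.

\subsubsection*{Proof of Lemma \ref{L4}}
Since $w$ and $yw'$ are bounded uniformly in $\epsilon$, we have for $s,v>0$ and $j\le8$
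\begin{equation}\label{Ubounds}
|U(s+i0)|\le Cs^2(1+|\log s|),\qquad|U^{(j)}(-v)|\le Cv^{2-j}(1+|\log v|).
\end{equation}

In the $++$ channel, $\|\chi(t)\chi(u)-1\|_{C^8}\le Cs^{20}$ for $s<1$, and $\|\chi(t)\chi(u)\|_{C^8}\le Cs^{-12}$ for $s\ge1$. By (\ref{C8}), the non-critical waves obey $|a^{(3)}_\ell|\le Cg^2\omega_\ell$, which implies both claims.

In the $+-$ channel, $F_3=g^2\chi(s)\,U(u)\chi(t)$ with $u=-s(1-x)$. By (\ref{Ubounds}), each application of $\mathcal D_2$ costs at most one power of $1-x$ and a factor $(1+s)^2$. The boundary terms in the integration by parts carry a factor $x(1-x)^5$ and vanish, and the integrand in (\ref{ibp}) is at most logarithmically singular. Hence
\[
|h^{(3)}_\ell|\le Cg^2(\ell+1)^{-8}s^4(1+|\log s|)(1+s)^{-12},
\]
where the case $\ell=2$ follows directly from (\ref{Ubounds}). Squaring gives the second claim. The first follows because $\im\chi(s)$, and so $\im h^{(3)}_\ell$, vanishes outside $1<s<2$.\qed

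\section{Proof of Lemma \ref{L2}}\label{appC}

In this appendix, constants may depend on all the parameters.

\subsubsection*{Variables}
With principal square roots, define
\[
R=\sqrt{-s}+\sqrt{-t}+\sqrt{-u},\qquad\xi=\frac{\sqrt{-s}}R,\qquad E=\frac{(stu)^8}{R^{48}} .
\]
On the domain in (a), $\operatorname{Re}R>0$. On its closure, $R=0$ would force all three roots to be imaginary. Their squares sum to zero, so they would all vanish. By homogeneity and compactness, $|R|^2$ is comparable to $|s|+|t|$, and $\xi$ and $E$ are bounded.

The function $H$ is entire, and decays faster than any exponential in every horizontal strip. Therefore any finite sum
\begin{equation}\label{F4}
F_4=E\sum_{k=0}^{k_0}\mathcal P_k(\xi)\,H^{(k)}(2\log R),
\end{equation}
with real polynomials $\mathcal P_k$, satisfies (a). It vanishes faster than any power at both low and high energies.

For physical kinematics, $R=\sqrt s\,R_0(x)$ with $R_0=\sqrt x+\sqrt{1-x}-i$, and $E=x^8(1-x)^8/R_0^{48}$. Furthermore,
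\[
\frac1\xi-1=i(\sqrt x+\sqrt{1-x})\quad(++),\qquad\frac1\xi-1=\frac{\sqrt x-i}{\sqrt{1-x}}\quad(+-).
\]
The first curve is the segment from $i$ to $i\sqrt2$. The second is a branch of a hyperbola from $-i$ to $\infty$. Together with their complex conjugates, they join up as
\[
i\sqrt2\to i\to\infty\to-i\to-i\sqrt2 .
\]
In the $\xi$ plane this is a bounded, simple, piecewise smooth arc $\Gamma$. In particular, $\Gamma$ has empty interior and connected complement.

\subsubsection*{Energy dependence}
We have $\log s=2\log R-2\log R_0$. Taylor expanding $w=H(\log s)$ gives, in the $++$ channel,
\begin{equation}\label{taylor}
\tau=E\sum_{k\ge0}\Psi_k\,H^{(k)}(2\log R),\qquad\Psi_k=-\frac{\theta g\,B(x)\,(-2\log R_0)^k}{k!\,E}.
\end{equation}
The same formula holds in the $+-$ channel with $\Psi_k=0$. For $|\im v|\le\pi$ and any $\rho>0$, Cauchy's estimate gives
\[
|H^{(k)}(v)|\le C_\rho\,k!\,\rho^{-k}e^{-6|\operatorname{Re}v|}.
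\]
Taking $\rho$ large, the series (\ref{taylor}) converges in the norm
\[
\|F\|_*=\sup_{s>0}\ s^{-6}(1+s)^{10}\,\|F\|_{C^8},
\]
where the supremum also runs over the two channels. We can thus truncate it at some $k_0$ with an arbitrarily small error.

\subsubsection*{Angular dependence}
Each $\Psi_k$ is symmetric under $x\to1-x$ and vanishes near $x=0,\frac12,1$. It is therefore a smooth function of $\xi$. We extend it to all of $\Gamma$ by $\Psi_k(\bar\xi)=\overline{\Psi_k(\xi)}$. The extension vanishes near the ends and corners of $\Gamma$.

Mergelyan's theorem \cite{Rudin} implies that every continuous function on a compact plane set with empty interior and connected complement is a uniform limit of polynomials. We apply it to $d^8\Psi_k/d\xi^8$ and integrate eight times along $\Gamma$, starting from $\xi=0$. This gives polynomials $\mathcal P_k$ that approximate $\Psi_k$ on $\Gamma$ together with eight derivatives. Replacing $\mathcal P_k(\xi)$ by $\frac12\big(\mathcal P_k(\xi)+\overline{\mathcal P_k(\bar\xi)}\big)$ makes the coefficients real and preserves the approximation.

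Finally, put $x=\sin^2\vartheta$. Both $\xi$ and $R_0$ are smooth in $\vartheta\in[0,\pi/2]$, so $\mathcal P_k-\Psi_k$ is small together with eight $\vartheta$-derivatives. Converting $j$ such derivatives into $x$-derivatives costs at most $[x(1-x)]^{-j}$, which the factor $x^8(1-x)^8$ in $E$ absorbs. Hence $\|F_4-\tau\|_*$ can be made arbitrarily small, and (\ref{C8}) gives the lemma.\qed

\end{document}
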